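\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T_L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Scale-Invariant Semigeostrophic Flows]{Uniqueness, Gradient Growth and Homogenization for Scale-Invariant Semigeostrophic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-homogeneous solutions of the two-dimensional semigeostrophic equations whose dual density is $m$-fold symmetric, $m\geq3$, and lies between two positive constants. No smallness is assumed. Every measurable profile generates a global solution, and no other symmetric weak solution has the same initial density. These solutions also govern the radial trace of symmetric weak solutions that are not homogeneous, including periodic ones. For every nonconstant $C^1$ profile, $\|g_\theta(t)\|_{L^p}\to\infty$ for $1<p\leq\infty$, while $\|g_\theta(t)\|_{L^\infty}\leq Ce^{C\sqrt{|t|}}$. The profile converges to an explicit constant in time average, and each of its infinite-time limits has purely atomic derivative. This gives large-data small-scale creation for the semigeostrophic system, with no assumption of global regularity or uniqueness.
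\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and the equation}

In dual variables, the two-dimensional semigeostrophic system reads
\begin{equation}\label{SG}
 \partial_t\rho+\Div(\rho U)=0,\qquad U=(y-\nabla\Psi)^\perp,\qquad \det D^2\Psi=\rho,
\end{equation}
where $y\in\R^2$, $y^\perp=(-y_2,y_1)$, and $\Psi(t,\cdot)$ is convex. It models large-scale atmospheric motion and front formation \cite{Hos}, and $\rho$ is the inverse of the potential vorticity. Benamou and Brenier \cite{BB} constructed global weak solutions. Lagrangian and Eulerian solutions in physical space were obtained in \cite{CF} and \cite{ACDF}. The time regularity of $\Psi$ has recently been studied in \cite{CGLWZ}.

System \eqref{SG} is a fully nonlinear analogue of the Euler equation, but far less is known about it. Loeper \cite{Loe} proved short-time existence of classical solutions and uniqueness for H\"older densities. Feldman and Tudorascu \cite{FT} proved weak--strong uniqueness on the torus, and Armegioiu \cite{Arm} analyzed the regime close to Euler. Global regularity and uniqueness of weak solutions are long-standing problems \cite{Fig,FT}. The global solutions whose motion is understood are special ones, such as the quadratic solutions of \cite{MO} and the rotating waves considered in \cite{MS}. We know of no earlier result on the long-time behavior of large, non-explicit solutions. The methods developed for Euler do not apply directly, since they start from a global regular solution.

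For Euler, a large-data theory exists in the scale-invariant class. Elgindi and Jeong \cite{EJ} proved that zero-homogeneous vorticities with $m$-fold symmetry, $m\geq3$, evolve globally. This is not a general feature of scale-invariant flows: for the Boussinesq system in a sector they can blow up \cite{EJB}. Drivas and Elgindi \cite[Problem~5]{DE} asked whether scale-invariant Euler flows lose regularity in infinite time and approach compact orbits. Elgindi, Murray and Said \cite{EMS} proved relaxation for $m\geq4$, and homogenization of continuous profiles, from the positivity of a Green function. Cao, Fan and Qin \cite{CFQ} obtained gradient growth and convergence to jump profiles for $m=3$, by means of a signed entropy and a monotone cross-ratio. These works rely on the linearity of the Biot--Savart law.

Here we settle global regularity, uniqueness, small-scale creation and approach to compact orbits for \eqref{SG} in the scale-invariant class, for all $m\geq3$. We then transfer the conclusions to the center of symmetry of general weak solutions.

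Fix an integer $m\geq3$ and numbers $0<a\leq b$, and put $L=2\pi/m$ and $\T=\R/L\mathbb Z$. A function on $\R^2$ is \emph{symmetric} if it is invariant under the rotation by $L$. We write $\langle f\rangle$ for the mean of $f$ over $\T$. In polar coordinates, the ansatz
\begin{equation}\label{lift}
 \bar\rho=g(t,\theta),\qquad \bar\Psi=\tfrac12r^2u(t,\theta)
\end{equation}
gives the velocity $\bar U=\frac12ru_\theta\,e_r+r(1-u)\,e_\theta$ and reduces \eqref{SG} to
\begin{equation}\label{red}
 g_t+(1-u)g_\theta=0,\qquad u=h^2,\quad h>0,\qquad h^3(h_{\theta\theta}+h)=g,\qquad\theta\in\T.
\end{equation}
The last equation is the planar centro-affine Minkowski problem. Without symmetry it may have no solution or many; see \cite{ACW,Mil}. In terms of $u$ it reads
\begin{equation}\label{gu}
 g=u^2+\tfrac12uu_{\theta\theta}-\tfrac14u_\theta^2,
 \qquad\text{so that}\qquad
 u_{\theta\theta\theta}+4u_\theta=\frac{2g_\theta}{u}.
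\end{equation}
Let $\chi(t,\cdot):\R\to\R$ be the flow of $V=1-u$, and let $J=\partial_\alpha\chi$.

\begin{defn}\label{def}
A \emph{potential} is a symmetric convex function $\Psi:\R^2\to\R$ with $\Psi(0)=0$ and $a\leq\det D^2\Psi\leq b$ in the Alexandrov sense. A \emph{symmetric weak solution} is a measurable family of potentials $\Psi(t)$, $t\geq0$, such that $\rho(t)=\det D^2\Psi(t)$ is weak-* continuous in $L^\infty(\R^2)$ and \eqref{SG} holds in distributions. A density $\rho$ has the \emph{radial trace} $g\in L^\infty(\T)$ if $\rho(\lambda\,\cdot)\to g(\theta)$ in $L^2_\loc(\R^2)$ as $\lambda\to0$.
\end{defn}

The definition includes the solutions on $\R^2/\mathbb Z^2$ that are invariant under the rotation by $\pi/2$. Such a solution exists for every invariant periodic $\rho_0$ of mean one with $a\leq\rho_0\leq b$. Indeed, the approximation scheme of \cite{BB,Fig} commutes with this rotation when the mollifier is radial.

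\subsection{Main results}

The first two theorems require no continuity of the data.

\begin{thm}\label{T1}
Let $g_0\in L^\infty(\T)$ with $a\leq g_0\leq b$. Then \eqref{red} has a solution $g=g_0\circ\chi^{-1}\in C(\R;L^2(\T))$, with $u(t)$ bounded in $W^{2,\infty}(\T)$ uniformly in time. If $g_0\in C^k(\T)$, $k\geq1$, then $g\in C(\R;C^k(\T))$.
\end{thm}

\begin{thm}\label{T2}
Let $g_0,g,u$ be as in Theorem~\ref{T1}, and let $(\rho,\Psi)$ be a symmetric weak solution.
\begin{enumerate}
\item If $\rho(0)=g_0(\theta)$, then $(\rho,\Psi)$ is the scale-invariant solution \eqref{lift}.
\item If $\rho(0)$ has the radial trace $g_0$, then $\rho(t)$ has the radial trace $g(t)$ for every $t\geq0$. Moreover, $\lambda^{-2}\Psi(t,\lambda\,\cdot)\to\frac12r^2u(t,\theta)$ in $C^1_\loc(\R^2)$ as $\lambda\to0$.
\end{enumerate}
\end{thm}

In particular, the solution in Theorem~\ref{T1} is unique. By (2), all symmetric weak solutions with the same initial density share their radial trace, whether or not they coincide. For a piecewise constant density with corners at the origin, (2) says that the corners persist and determines their angles.

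We turn to long times. The map $g(t,\theta)\mapsto g(-t,-\theta)$ preserves \eqref{red}, so it is enough to consider $t\to+\infty$.

\begin{thm}\label{T3}
Let $g_0\in C^1(\T)$ be positive and nonconstant, and set $g_\infty=\langle g_0/u(0)\rangle^2$.
\begin{enumerate}
\item For every $1<p\leq\infty$,
\[
 \lim_{t\to\infty}\|g_\theta(t)\|_{L^p}=\infty,\qquad
 \limsup_{t\to\infty}\,t^{\frac1p-1}\|g_\theta(t)\|_{L^p}>0.
\]
\item There is $C=C(m,g_0)$ such that $\|g_\theta(t)\|_{L^\infty}\leq Ce^{C\sqrt t}$ for $t\geq0$.
\item For all $T\geq1$,
\[
 \int_0^T\Bigl(\|g(t)-g_\infty\|_{L^2}^2+\|u(t)-\sqrt{g_\infty}\|_{H^2}^2\Bigr)\dd t\leq C\sqrt T.
\]
\end{enumerate}
\end{thm}

Thus $g(t)\to g_\infty$ in $L^2$ along a set of times of density one. The next theorem covers every sequence of times. A \emph{jump profile} is a function in $BV(\T)$ whose derivative is purely atomic. Constants are included.

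\begin{thm}\label{T4}
Let $g_0$ be as in Theorem~\ref{T3}. Suppose that $t_n\to\infty$ and $g(t_n)\rightharpoonup g_*$ in $L^2(\T)$. Then the convergence is strong, $g_*$ is a jump profile, and the complete orbit through $g_*$ is precompact in $L^2(\T)$. If $\{g_0'>0\}$ and $\{g_0'<0\}$ have $n_+$ and $n_-$ components in $\T$, then $g_*$ has at most $n_-+2n_+$ jumps.
\end{thm}

\begin{cor}\label{C}
Let $(\rho,\Psi)$ be any symmetric weak solution, periodic or not, such that $\rho(0)$ has a nonconstant radial trace $g_0\in C^1(\T)$. Then, for $1<p\leq\infty$,
\begin{equation}\label{c1}
 \lim_{t\to\infty}\ \liminf_{\lambda\to0}\ \lambda^{1-\frac2p}\|\nabla\rho(t)\|_{L^p(B_{2\lambda}\setminus B_\lambda)}=\infty,
\end{equation}
where the norm is $+\infty$ if $\nabla\rho(t)$ is not in $L^p$ on the annulus. In addition,
\begin{equation}\label{c2}
 \int_0^T\lim_{\lambda\to0}\frac1{|B_\lambda|}\int_{B_\lambda}|\rho(t)-g_\infty|^2\dd y\dd t\leq C\sqrt T\qquad(T\geq1),
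\end{equation}
and $\liminf_{t\to\infty}\|\rho(t)-\rho(0)\|_{L^\infty}>0$.
\end{cor}

\begin{proof}
By Theorem~\ref{T2}, $\rho(t,\lambda\,\cdot)\to g(t)$ in $L^2_\loc$. Lower semicontinuity bounds the lower limit in \eqref{c1} from below by $c\|g_\theta(t)\|_{L^p}$. The inner limit in \eqref{c2} equals $\langle|g(t)-g_\infty|^2\rangle$. Both assertions now follow from Theorem~\ref{T3}. Finally, $\|\rho(t)-\rho(0)\|_{L^\infty}\geq\|g(t)-g_0\|_{L^\infty}$. If this tended to zero along some $t_n\to\infty$, then Theorem~\ref{T4} would make $g_0$ a jump profile, which it is not.
\end{proof}

\begin{rem}
The restriction $m\geq3$ is necessary for uniqueness. For $m\leq2$, the pair $\rho=1$, $\Psi=\frac12M(t)y\cdot y$ solves \eqref{SG} for every bounded family of positive definite matrices with $\det M(t)=1$.

Theorem~\ref{T3}(3) fails for discontinuous data. A profile with two jumps per period is even about the midpoint between them. By Proposition~\ref{solve} below so is $u$. Hence both jumps have the same speed, and the profile rotates rigidly.

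We do not know whether the exceptional times allowed by Theorem~\ref{T3}(3) actually occur. Our results also leave open global regularity and uniqueness for general data.
\end{rem}

\subsection{Key ideas of the proof}

The linearization of the last equation in \eqref{red} is invertible exactly when $4$ is not an eigenvalue of a certain Sturm--Liouville problem. We show that the first nonzero eigenvalue satisfies
\[
 \mu_1>\sin^{-2}(\pi/2m),
\]
whatever the oscillation of $g$. The right-hand side equals $4$ when $m=3$. This gives Theorem~\ref{T1}.

The same gap excludes nonconstant solutions of the linearized Monge--Amp\`ere equation whose gradient is $O(|y|)$. Combined with a monotonicity formula of Collins--Tong type \cite{CT}, it yields a Lipschitz estimate for $\nabla\Psi$ in terms of a scale-invariant $H^{-1}$ norm of the density. Gronwall's inequality then gives Theorem~\ref{T2}.

The long-time results rest on \eqref{gu}. Although the elliptic law is fully nonlinear, $u_{\theta\theta\theta}+4u_\theta$ has the sign of $g_\theta$. This expression is the rate at which the flow distorts cross-ratios. It allows us to use the signed entropy and the four-point monotonicity of \cite{CFQ}; the entropy now needs a weighted Wirtinger inequality. When the four points merge, the cross-ratio becomes the Schwarzian derivative of $\chi$, and we find that its $L^1$ norm grows at most linearly. Hill's equation converts this into $J\geq ce^{-C\sqrt t}$. The resulting bound on the entropy forces homogenization.

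\bigskip

Section~\ref{S2} constructs the scale-invariant solutions. Section~\ref{S3} compares them with general weak solutions. Theorem~\ref{T3} is proved in Section~\ref{S4} and Theorem~\ref{T4} in Section~\ref{S5}. Positive constants $c,C$ depend on $m,a,b$, and in the last two sections also on $g_0$ and $p$. A prime denotes differentiation of a function of one spatial variable.

\section{Spectral gap and global existence}\label{S2}

This section contains the proof of Theorem~\ref{T1}. Subsections 2.1 and 2.2 deal with the elliptic equation
\begin{equation}\label{mink}
 h^3(h''+h)=g,\qquad 0<h\in W^{2,\infty}(\T),\qquad a\leq g\leq b,
\end{equation}
and Subsection 2.3 constructs the flow.

\subsection{A priori bounds and the first eigenvalue}

\begin{lem}\label{bounds}
Every solution of \eqref{mink} satisfies
\[
 \tfrac12a^{1/4}\leq h\leq2b^{1/4},\qquad |h'|\leq\tan(\pi/m)\,h,\qquad\|h\|_{W^{2,\infty}}\leq C.
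\]
\end{lem}

\begin{proof}
Since $h''+h\geq0$, variation of constants gives
\[
 h(\theta+s)\geq h(\theta)\cos s+h'(\theta)\sin s\qquad(|s|\leq\pi).
\]
Taking $s=\pm L$ yields $|h'|\leq\tan(L/2)h$. Taking for $\theta$ a maximum point and $|s|\leq L/2$ yields $\min h\geq\frac12\max h$. The identity $\int h=\int gh^{-3}$ shows that $\max h^4\geq a$ and $\min h^4\leq b$. The equation then bounds $h''$.
\end{proof}

Given a solution of \eqref{mink}, set $\dd\nu=gh^{-2}\dd\theta=h(h''+h)\dd\theta$. Let $0=\mu_0<\mu_1\leq\cdots$ be the eigenvalues of
\begin{equation}\label{eig}
 -(h^2\phi')'=\mu\,gh^{-2}\phi\qquad\text{on }\T,
\end{equation}
and let $\phi_k$ be eigenfunctions orthonormal in $L^2(\nu)$. This is the spectrum of the Hilbert--Brunn--Minkowski operator \cite{KM} on symmetric functions. The next proof is in the spirit of the Bonnesen-type argument for the planar log-Brunn--Minkowski inequality \cite{BLYZ}, which corresponds to $m=2$.

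\begin{lem}\label{gap}
We have $\mu_1>\sin^{-2}(\pi/2m)\geq4$. Moreover, $\mu_1\geq4+c$ for all solutions of \eqref{mink}.
\end{lem}

\begin{proof}
Let $\phi\in H^1(\T)$ be nonconstant with $\int\phi\dd\nu=0$. Let $M_+>0$ be its maximum and $-M_-<0$ its minimum, attained at points $\theta_0<\theta_1<\theta_0+L$. Put $\delta=\theta_1-\theta_0$ and
\[
 \sigma=\csc\delta+\csc(L-\delta),\qquad\kappa=\cot\delta+\cot(L-\delta).
\]
Then $\sigma>0$ and
\begin{equation}\label{ratio}
 \frac\kappa\sigma=\frac{\cos(L/2)}{\cos(\delta-L/2)}\in[\cos(L/2),1).
\end{equation}
On an interval of length $\ell<\pi$, the integral of $f'^2-f^2$ with prescribed end values $f_0,f_1$ is minimized by the solution of $f''+f=0$. The minimum is $(f_0^2+f_1^2)\cot\ell-2f_0f_1\csc\ell$. Hence, for $f\in H^1(\T)$ and $f_i=f(\theta_i)$,
\begin{equation}\label{two}
 Q(f):=\int_{\T}(f'^2-f^2)\dd\theta\geq\kappa(f_0^2+f_1^2)-2\sigma f_0f_1.
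\end{equation}
Apply \eqref{two} to $f=h$ and to $f=h\phi$, and use $f_0^2+f_1^2\geq2|f_0f_1|$. This gives
\[
 \nu(\T)=-Q(h)\leq2(\sigma-\kappa)h_0h_1,\qquad Q(h\phi)\geq2(\sigma+\kappa)h_0h_1M_+M_-.
\]
Since $\int(M_+-\phi)(\phi+M_-)\dd\nu>0$, we also have $\int\phi^2\dd\nu<M_+M_-\nu(\T)$. Therefore
\[
 Q(h\phi)>\frac{\sigma+\kappa}{\sigma-\kappa}\int\phi^2\dd\nu.
\]
Integration by parts shows that $Q(h\phi)=\int h^2\phi'^2\dd\theta-\int\phi^2\dd\nu$. By \eqref{ratio},
\begin{equation}\label{poinc}
 \int h^2\phi'^2\dd\theta>\frac2{1-\cos(L/2)}\int\phi^2\dd\nu=\frac1{\sin^2(\pi/2m)}\int\phi^2\dd\nu.
\end{equation}
This proves the first assertion.

Suppose that $\mu_1\to4$ along a sequence of solutions $(g_n,h_n)$. By Lemma~\ref{bounds}, a subsequence converges to a solution of \eqref{mink}, with $g_n$ converging weak-* and $h_n$ in $C^1$. The normalized eigenfunctions are bounded in $H^1$. A uniform limit $\phi$ of them satisfies $\int\phi\dd\nu=0$, $\int\phi^2\dd\nu=1$ and $\int h^2\phi'^2\leq4$. This contradicts \eqref{poinc}.
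\end{proof}

\subsection{Solvability of the elliptic equation}

\begin{prop}\label{solve}
For each $g$ with $a\leq g\leq b$, problem \eqref{mink} has exactly one solution $h[g]$. It depends smoothly on $g\in L^\infty$, with values in $W^{2,\infty}$. The function $u[g]=h[g]^2$ satisfies
\begin{equation}\label{lip}
 \|u[g]-u[\tilde g]\|_{H^1}\leq C\|g-\tilde g\|_{H^{-1}}\qquad(a\leq g,\tilde g\leq b).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal G\subset L^\infty(\T)$ be the convex open set of functions with positive essential infimum. Let $\mathcal U$ be the open set of positive $h\in W^{2,\infty}(\T)$ with $h''+h\in\mathcal G$. The map $\mathcal M(h)=h^3(h''+h)$ from $\mathcal U$ to $\mathcal G$ is smooth, and with $g=\mathcal M(h)$,
\begin{equation}\label{lin}
 D\mathcal M(h)(h\phi)=h^2\mathcal L\phi,\qquad\mathcal L\phi:=(h^2\phi')'+4gh^{-2}\phi.
\end{equation}
Lemma~\ref{gap} gives $|4-\mu_k|\geq c(1+\mu_k)$ for all $k$. Expanding in the $\phi_k$, we see that $\mathcal L:H^1\to H^{-1}$ is invertible and
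\begin{equation}\label{res}
 \|\phi\|_{H^1}\leq C\|\mathcal L\phi\|_{H^{-1}}.
\end{equation}
If $\mathcal L\phi\in L^\infty$, then $\phi\in W^{2,\infty}$. Thus $\mathcal M$ is a local diffeomorphism.

It is also proper. Indeed, if $\mathcal M(h_n)$ converges in $\mathcal G$, then by Lemma~\ref{bounds} a subsequence of $h_n$ converges in $C^1$. By the equation it converges in $\mathcal U$. Hence all fibers of $\mathcal M$ have the same finite cardinality.

If $\mathcal M(h)=1$, then $u'''+4u'=0$ by \eqref{gu}. Since $u$ is $L$-periodic and $L<\pi$, it is constant, so $h=1$. Therefore $\mathcal M$ is a diffeomorphism. To obtain \eqref{lip}, integrate \eqref{res} along the segment from $g$ to $\tilde g$. Here we use that $h^{\pm1}$ are uniformly Lipschitz and thus are bounded multipliers on $H^{\pm1}$.
\end{proof}

\subsection{Construction of the flow}

\begin{proof}[Proof of Theorem~\ref{T1}]
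Choose $\Lambda$ with $\|1-u[g]\|_{W^{2,\infty}}\leq\Lambda$ whenever $a\leq g\leq b$. Fix $T>0$. Let $\mathcal V$ be the closed subset of $C([-T,T];H^1(\T))$ on which $\|V(t)\|_{W^{2,\infty}}\leq\Lambda$ for all $t$. Each $V\in\mathcal V$ is continuous with values in $C^1$. Its flow satisfies $\partial_t\log J=V'\circ\chi$, whence
\begin{equation}\label{jac}
 e^{-\Lambda|t-s|}\leq J(t,\alpha)/J(s,\alpha)\leq e^{\Lambda|t-s|}.
\end{equation}
Set $g=g_0\circ\chi^{-1}\in C([-T,T];L^2)$. Then $\Gamma V:=1-u[g]$ belongs to $\mathcal V$.

Let $V,\tilde V\in\mathcal V$. Gronwall's inequality for $\chi-\tilde\chi$ and the equation for $\log J-\log\tilde J$ give
\[
 \|\chi(t)-\tilde\chi(t)\|_{L^\infty}+\|J(t)-\tilde J(t)\|_{L^2}\leq C_T\Bigl|\int_0^t\|V-\tilde V\|_{H^1}\dd s\Bigr|.
\]
For $\varphi\in H^1(\T)$ we have
\[
 \int(g-\tilde g)\varphi\dd\theta=\int g_0\bigl(\varphi(\chi)J-\varphi(\tilde\chi)\tilde J\bigr)\dd\alpha.
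\]
The maps $s\chi+(1-s)\tilde\chi$, $0\leq s\leq1$, are uniformly bi-Lipschitz, so
\[
 \|\varphi(\chi)-\varphi(\tilde\chi)\|_{L^2}\leq C_T\|\varphi'\|_{L^2}\|\chi-\tilde\chi\|_{L^\infty}.
\]
Together with \eqref{lip}, these estimates yield
\[
 \|\Gamma V(t)-\Gamma\tilde V(t)\|_{H^1}\leq C_T\Bigl|\int_0^t\|V-\tilde V\|_{H^1}\dd s\Bigr|.
\]
An iterate of $\Gamma$ is therefore a contraction. Its fixed point solves \eqref{red}, and $T$ was arbitrary.

If $g_0\in C^1$, then $g\in C_tC^1$ because $\chi(t)$ is a $C^1$ diffeomorphism. If $g\in C_tC^j$, then \eqref{mink} gives $V\in C_tC^{j+2}$, and hence $\chi\in C^1_tC^{j+2}$. Induction proves the last assertion.
\end{proof}

The velocity $\bar U$ of the lift \eqref{lift} is divergence-free, vanishes at the origin, and is Lipschitz uniformly in time. Its flow moves the polar angle by $\chi$. Hence \eqref{lift} is a symmetric weak solution.

\section{Uniqueness and radial traces}\label{S3}

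We now prove Theorem~\ref{T2}. Subsection 3.1 classifies the potentials with homogeneous density, and Subsection 3.2 makes the classification quantitative. The evolution is treated in Subsection 3.3.

\subsection{Potentials with homogeneous density}

We use the following facts about Alexandrov solutions \cite{FigB}. The comparison principle holds, and Monge--Amp\`ere measures converge weakly under locally uniform convergence. If $a\leq\det D^2\Psi\leq b$ in $\R^2$, then $\Psi$ is strictly convex and $C^1$. It also lies in $W^{2,1}_\loc$ by \cite{DPF}, and the equation holds almost everywhere.

\begin{lem}\label{pot}
Every potential satisfies
\[
 c|y|^2\leq\Psi\leq y\cdot\nabla\Psi,\qquad|\nabla\Psi|\leq C|y|,\qquad\int_{B_R}|D^2\Psi|\leq CR^2.
\]
The set of potentials is invariant under $\Psi\mapsto\Psi^\lambda:=\lambda^{-2}\Psi(\lambda\,\cdot)$ and is compact in $C^1_\loc$.
\end{lem}

\begin{proof}
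Let $\ell>0$ and $S=\{\Psi<\ell\}$. If $y\in S$, then $S$ contains the regular $m$-gon spanned by the rotations of $y$, and hence $B_{|y|/2}$. Since $\Psi$ is convex and nonconstant, $S\neq\R^2$. Thus $B_{R/2}\subset S\subset B_R$ for some $R<\infty$. Comparison gives
\[
 \Psi\geq\ell+\tfrac12\sqrt b\,(|y|^2-R^2)\ \text{ in }S,\qquad
 \Psi\leq\ell+\tfrac12\sqrt a\,(|y|^2-\tfrac14R^2)\ \text{ in }B_{R/2}.
\]
At $y=0$ these read $\frac18\sqrt aR^2\leq\ell\leq\frac12\sqrt bR^2$. Hence $c|y|^2\leq\Psi\leq C|y|^2$. The other bounds follow from convexity and the divergence theorem. A locally uniform limit of potentials is a potential. It is therefore $C^1$, and so the gradients converge locally uniformly.
\end{proof}

Write $\bar\Psi_g=\frac12r^2u[g]$. Its Hessian is bounded and has determinant at least $a$, so $c\leq D^2\bar\Psi_g\leq C$. The next proof uses a Gaussian form of the monotonicity formula in \cite[Theorem~3.1]{CT}. We derive it in full because $g$ is only measurable.

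\begin{prop}\label{liou}
If $\Psi$ is a potential with $\det D^2\Psi=g(\theta)$, then $\Psi=\bar\Psi_g$.
\end{prop}

\begin{proof}
Put $M=D^2\Psi$ and $\psi=y\cdot\nabla\Psi$, so that $\nabla\psi=\nabla\Psi+My$. Define
\[
 \mathcal N_\Psi(s)=\frac1s\int_{\R^2}g\,e^{-\psi/s}\dd y\qquad(s>0).
\]
By Lemma~\ref{pot}, this function is bounded. We claim that
\begin{align}
 2s\int g\,e^{-\psi/s}&=\int\bigl(\cof M\,\nabla\Psi\cdot\nabla\Psi+g\psi\bigr)e^{-\psi/s},\label{i1}\\
 2s\int g\,e^{-\psi/s}&=\int g\,(\psi+My\cdot y)\,e^{-\psi/s}.\label{i2}
\end{align}
For a smooth convex function, \eqref{i1} holds with $g=\det M$. It follows by testing $\Div(\cof M\,\nabla\Psi)=2\det M$ with $e^{-\psi/s}$. Apply this to mollifications of $\Psi$. Their gradients converge locally uniformly, their Hessians converge in $L^1_\loc$, and their Monge--Amp\`ere measures converge weakly. Lemma~\ref{pot} controls the tails, and \eqref{i1} follows. Identity \eqref{i2} is obtained by integrating $\partial_r(r^2e^{-\psi/s})$ against $g(\theta)\dd r\dd\theta$.

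Almost everywhere, $\cof M=gM^{-1}$. Set
\[
 E=M^{-1}(\nabla\Psi-My)\cdot(\nabla\Psi-My)\geq0.
\]
The sum of \eqref{i1} and \eqref{i2} is $4s\int ge^{-\psi/s}=\int g(4\psi+E)e^{-\psi/s}$. Hence
\[
 \mathcal N_\Psi'(s)=-\frac1{4s^3}\int gE\,e^{-\psi/s}\dd y\leq0.
\]
If $\mathcal N_\Psi$ is constant, then $r\partial_r\nabla\Psi=\nabla\Psi$ almost everywhere. In that case $\Psi=\frac12r^2h^2$ with $0<h\in W^{2,1}(\T)$. Then $h$ solves \eqref{mink}, and $\Psi=\bar\Psi_g$ by Proposition~\ref{solve}.

In general, $\mathcal N_{\Psi^\lambda}(s)=\mathcal N_\Psi(\lambda^2s)$. Any limit of $\Psi^\lambda$ as $\lambda\to0$ or $\lambda\to\infty$ is thus a potential with density $g$ and constant $\mathcal N$. So it equals $\bar\Psi_g$. It follows that $\mathcal N_\Psi(0+)=\mathcal N_\Psi(\infty)$, and $\mathcal N_\Psi$ is constant.
\end{proof}

\subsection{A scale-invariant stability estimate}

For a vector field $f\in L^2_\loc(\R^2)$, set
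\[
 \|f\|_*=\sup_{R>0}R^{-2}\|f\|_{L^2(B_R)},\qquad\|f\|_0=\limsup_{R\to0}R^{-2}\|f\|_{L^2(B_R)}.
\]
Both quantities are unchanged by $f\mapsto f^\lambda:=\lambda^{-1}f(\lambda\,\cdot)$.

\begin{lem}\label{linliou}
Let $\bar A=\cof D^2\bar\Psi_g$. If $v\in H^1_\loc(\R^2)$ is symmetric, $\Div(\bar A\nabla v)=0$ and $\|\nabla v\|_*<\infty$, then $v$ is constant.
\end{lem}

\begin{proof}
Use the coordinates $\varrho=rh(\theta)$ and $\theta$, in which $\bar\Psi_g=\frac12\varrho^2$. As a metric, $D^2\bar\Psi_g=\dd\varrho^2+gh^{-4}\varrho^2\dd\theta^2$. Also $\dd y=h^{-2}\varrho\dd\varrho\dd\theta$. Since $\bar A=g(D^2\bar\Psi_g)^{-1}$,
\[
 \bar A\nabla v\cdot\nabla v\dd y=\bigl(gh^{-2}v_\varrho^2+h^2\varrho^{-2}v_\theta^2\bigr)\varrho\dd\varrho\dd\theta.
\]
The coefficients $v_k(\varrho)=\int v\phi_k\dd\nu$ therefore satisfy
\[
 \varrho(\varrho v_k')'=\mu_kv_k,\qquad\int_0^R\varrho\,v_k'^2\dd\varrho\leq C\|\nabla v\|_*^2R^4\quad(R>0).
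\]
For $k\geq1$, $v_k$ is a combination of $\varrho^{\pm\sqrt{\mu_k}}$. Finiteness of the integral excludes the negative power. Since $\sqrt{\mu_k}>2$, letting $R\to\infty$ excludes the positive one. Finally, $v_0$ is a combination of $1$ and $\log\varrho$, and the logarithm makes the integral infinite.
\end{proof}

\begin{prop}\label{stab}
Let $\Psi$ be a potential, let $a\leq g\leq b$, and let $w=\Psi-\bar\Psi_g$. If $\det D^2\Psi-g(\theta)=\Div f$ in $\R^2$, then
\[
 \|\nabla w\|_*\leq C\|f\|_*,\qquad\|\nabla w\|_0\leq C\|f\|_0.
\]
\end{prop}

\begin{proof}
\emph{Step 1: two identities.} With $\bar A=\cof D^2\bar\Psi_g$, put
\[
 A=\tfrac12\cof(D^2\Psi+D^2\bar\Psi_g)=\bar A+\tfrac12\cof D^2w.
\]
Then $A\geq c$. For smooth functions, the difference of the two determinants equals $\Div(A\nabla w)$. By mollification,
\begin{equation}\label{weq}
 \int A\nabla w\cdot\nabla\varphi=\int f\cdot\nabla\varphi\qquad(\varphi\in C_c^1).
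\end{equation}
Next let $\zeta\in C_c^\infty$ and $\Xi=\nabla^\perp\zeta$, and let $k$ be an affine function on $\R$. We have
\[
 \cof D^2w\,\nabla w\cdot\nabla\zeta=\nabla^\perp w\cdot\nabla(\Xi\cdot\nabla w)-\bigl((\nabla^\perp w\cdot\nabla)\Xi\bigr)\cdot\nabla w.
\]
The field $k(w)\nabla^\perp w$ is divergence-free, so
\begin{equation}\label{null}
 \Bigl|\int k(w)\cof D^2w\,\nabla w\cdot\nabla\zeta\Bigr|\leq C\|D^2\zeta\|_{L^\infty}\int_{\operatorname{supp}\zeta}|k(w)|\,|\nabla w|^2.
\end{equation}

\emph{Step 2: compactness.} Suppose the first estimate is false. Then there are $\Psi_n,g_n,f_n$ with $\varepsilon_n:=\|\nabla w_n\|_*>n\|f_n\|_*$. By Lemma~\ref{pot}, $\varepsilon_n\leq C$. After rescaling, we may assume that $\|\nabla w_n\|_{L^2(B_1)}\geq\varepsilon_n/2$.

Along a subsequence, $g_n\to g$ weak-*, and both $\Psi_n$ and $\bar\Psi_{g_n}$ converge in $C^1_\loc$. Since $f_n\to0$ in $L^2_\loc$, both limits have density $g$. By Proposition~\ref{liou} they equal $\bar\Psi_g$. Thus $w_n\to0$ in $C^1_\loc$ and $\varepsilon_n\to0$.

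Let $c_n$ be the mean of $w_n$ over $B_2$, and set $v_n=(w_n-c_n)/\varepsilon_n$. A subsequence converges weakly in $H^1_\loc$ and strongly in $L^2_\loc$. The limit $v$ is symmetric, has mean zero on $B_2$, and satisfies $\|\nabla v\|_*\leq1$.

\emph{Step 3: the limit vanishes.} Take $\varphi=\zeta\in C_c^\infty$ in \eqref{weq} and divide by $\varepsilon_n$. By \eqref{null} with $k=1$, and since $\bar A_n$ is divergence-free,
\[
 -\int v_n\,\bar A_n:D^2\zeta=\int\bar A_n\nabla v_n\cdot\nabla\zeta=O(\varepsilon_n)+O(1/n).
\]
As $\bar A_n\to\bar A$ weak-* in $L^\infty$, we obtain $\Div(\bar A\nabla v)=0$. Lemma~\ref{linliou} gives $v=0$.

\emph{Step 4: contradiction.} Let $\zeta\in C_c^\infty(B_2)$ be nonnegative and equal to $1$ on $B_1$. Take $\varphi=\zeta(w_n-c_n)$ in \eqref{weq} and divide by $\varepsilon_n^2$. Using \eqref{null} with $k(w)=w-c_n$, we find
\[
 \frac c4\leq\int\zeta A_n\nabla v_n\cdot\nabla v_n\leq C\|v_n\|_{L^2(B_2)}+C\sup_{B_2}|w_n|+\frac Cn.
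\]
The right-hand side tends to zero. This contradiction proves the first estimate.

\emph{Step 5: the local estimate.} Assume $\|f\|_0<\infty$, and choose $\lambda_n\to0$ realizing the upper limit in $\|\nabla w\|_0$. Along a subsequence, $\Psi^{\lambda_n}\to\Psi_\infty$ in $C^1_\loc$ and $f^{\lambda_n}\rightharpoonup f_\infty$ in $L^2_\loc$. Then $\det D^2\Psi_\infty-g=\Div f_\infty$ and $\|f_\infty\|_*\leq\|f\|_0$. By the first estimate,
\[
 \|\nabla w\|_0=\|\nabla(\Psi_\infty-\bar\Psi_g)\|_{L^2(B_1)}\leq C\|f\|_0.\qedhere
\]
\end{proof}

\subsection{Propagation of the trace}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $d=\rho-\bar\rho$ and $w=\Psi-\bar\Psi$. Since $U-\bar U=-\nabla^\perp w$,
\begin{equation}\label{deq}
 \partial_td+\Div(d\,\bar U)=\Div F,\qquad F=\rho\,\nabla^\perp w.
\end{equation}
Initially, $d(0)=\Div f_0$ with
\[
 f_0(y)=y\int_0^1s\,d(0,sy)\dd s,\qquad\|f_0\|_{L^2(B_R)}\leq R\,\|d(0)\|_{L^2(B_R)}.
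\]
Thus $\|f_0\|_*=0$ in case (1), and $\|f_0\|_0=0$ in case (2).

Let $Y_{t,s}$ be the flow of $\bar U$ from time $s$ to time $t$. It preserves area, fixes the origin, and is bi-Lipschitz with constant $e^{C(t-s)}$. The push-forward $Y_*F=(DY\,F)\circ Y^{-1}$ under $Y=Y_{t,s}$ therefore increases $\|\cdot\|_*$ and $\|\cdot\|_0$ by a factor of at most $e^{3C(t-s)}$.

All fields in \eqref{deq} are locally bounded. We may therefore test it with the Lipschitz function $\varphi\circ Y_{t,s}$, where $\varphi\in C_c^\infty$. This gives $d(t)=\Div f(t)$, where
\[
 f(t)=(Y_{t,0})_*f_0+\int_0^t(Y_{t,s})_*F(s)\dd s.
\]
Let $\|\cdot\|$ stand for $\|\cdot\|_*$ in case (1) and for $\|\cdot\|_0$ in case (2). Since $|F|\leq C|y|$, Fatou's lemma for upper limits allows us to move $\|\cdot\|_0$ inside the integral. By Proposition~\ref{stab}, for $0\leq t\leq T$,
\[
 \|\nabla w(t)\|\leq C\|f(t)\|\leq C_T\int_0^t\|\nabla w(s)\|\dd s.
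\]
Gronwall's inequality yields $\|\nabla w(t)\|=\|f(t)\|=0$. This proves (1).

In case (2), it shows that $\rho(t,\lambda\,\cdot)\to g(t)$ weak-*. With Lemma~\ref{pot}, it also gives the convergence of the potentials.

It remains to make the convergence of the densities strong. The field $U$ is divergence-free, locally bounded, and in $L^\infty_tW^{1,1}_\loc$ by Lemma~\ref{pot}. By the renormalization theorem of DiPerna and Lions \cite{DL}, $\rho^2$ solves the same continuity equation as $\rho$, and it is weak-* continuous in time. So \eqref{deq} also holds with $d=\rho^2-\bar\rho^2$ and $F=\rho^2\nabla^\perp w$. The formula for $f(t)$ again gives $\|f(t)\|_0=0$, whence $\rho(t,\lambda\,\cdot)^2\to g(t)^2$ weak-*. The two weak convergences together imply convergence in $L^2_\loc$.
\end{proof}

\section{Gradient growth and homogenization}\label{S4}

This section proves Theorem~\ref{T3}. Assume that $g_0\in C^1(\T)$ is nonconstant, with $a\leq g_0\leq b$, and put $q=g_\theta$. Then $u\in C_tC^3$ and $\chi\in C^1_tC^3$. Also $g\in C^1_tC^0$, so $h\in C^1_tW^{2,\infty}$ by Proposition~\ref{solve}. We have
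\begin{equation}\label{tr}
 q(t,\chi)\,J=g_0',\qquad V'''+4V'=-\frac{2q}u.
\end{equation}
In particular, $\|q(t)\|_{L^1}$ and $\osc g(t)$ do not depend on $t$.

\subsection{A conserved quantity and the entropy}

\begin{lem}\label{cons}
The mean $\langle g/u\rangle$ is conserved, and
\[
 \|g-g_\infty\|_{L^2}+\|u-\sqrt{g_\infty}\|_{H^2}\leq C\|u''\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $\phi=h_t/h$. By \eqref{lin}, $\mathcal L\phi=g_t/u=q-q/u$. Both $q$ and $q/u=\frac12(u'''+4u')$ have mean zero, so $\int\phi\dd\nu=0$. Hence
\[
 \frac{\dd}{\dd t}\int\frac gu\dd\theta=\frac{\dd}{\dd t}\int(h^2-h'^2)\dd\theta=2\int\phi\dd\nu=0.
\]
By \eqref{gu}, it follows that $\sqrt{g_\infty}=\langle u\rangle-\frac14\langle u'^2/u\rangle$. Poincar\'e's inequality and Lemma~\ref{bounds} give the estimate for $u$. The estimate for $g$ then follows from \eqref{gu}.
\end{proof}

Following \cite[Section~2.2]{CFQ}, we consider the signed entropy
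\[
 \mathcal H(t)=-\int_{\T}q\log|q|\dd\theta.
\]

\begin{lem}\label{ent}
We have $\mathcal H'\geq\frac16\int uu''^2\dd\theta$. Consequently, for $1<p\leq\infty$ and $t\geq0$,
\begin{equation}\label{key}
 \int_0^t\Bigl(\|g-g_\infty\|_{L^2}^2+\|u-\sqrt{g_\infty}\|_{H^2}^2\Bigr)\dd s\leq C\log\bigl(2+\|q(t)\|_{L^p}\bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{tr}, $\mathcal H(t)=\mathcal H(0)+\int g_0'\log J\dd\alpha$. Using \eqref{gu} and $\int u'^2u''=0$, we get
\[
 \mathcal H'=\int qV'=-\frac12\int uu'(u'''+4u')=\frac12\int u\,(u''^2-4u'^2).
\]
To handle the weight $u$, apply Wirtinger's inequality $\int\eta''^2\geq m^2\int\eta'^2$ to $\eta=\frac23u^{3/2}$. This gives
\[
 \int uu''^2+\frac14\int\frac{u'^4}u\geq m^2\int uu'^2.
\]
By Lemma~\ref{bounds}, $|u'|\leq2\tan(\pi/m)u$. Therefore
\[
 \int uu''^2\geq\bigl(m^2-\tan^2(\pi/m)\bigr)\int uu'^2\geq6\int uu'^2,
\]
and the first assertion follows.

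Jensen's inequality for the probability measure $|q|\dd\theta/\|q\|_{L^1}$ gives
\[
 \mathcal H(t)\leq\frac Le+\int|q|\log_+|q|\dd\theta\leq C\log\bigl(2+\|q(t)\|_{L^p}\bigr).
\]
Integrating the first assertion and using Lemma~\ref{cons}, we obtain \eqref{key}.
\end{proof}

\subsection{The Schwarzian derivative of the flow}

\begin{lem}\label{hill}
For $t\geq0$ and all $\alpha$, $J(t,\alpha)\geq ce^{-C\sqrt t}$.
\end{lem}

\begin{proof}
Let $n=J_\alpha/J$ and $S=n_\alpha-\frac12n^2+2J^2$. This is the Schwarzian derivative of $\tan\chi$. From $n_t=J\,V''(\chi)$ and \eqref{tr},
\[
 S_t=J^2\,(V'''+4V')(\chi)=-\frac{2g_0'J}{u(\chi)}.
\]
Since $S=2$ at $t=0$, we have
\[
 -\tfrac12S=g_0'\tau-1=:W,\qquad\tau(t,\alpha)=\int_0^t\frac{J(s,\alpha)}{u(s,\chi(s,\alpha))}\dd s.
\]
Because $\int_0^LJ\dd\alpha=L$, it follows that $\|W(t)\|_{L^1(\T)}\leq C(1+t)$.

Fix $t$ and $\alpha$. Direct differentiation shows that $J^{-1/2}e^{i\chi}$ solves Hill's equation $Z''=WZ$. So does
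\[
 Z(\beta)=\frac{\sin(\chi(t,\beta)-\chi(t,\alpha))}{\sqrt{J(t,\alpha)J(t,\beta)}},
\]
and this solution satisfies
\[
 Z(\alpha)=0,\qquad Z'(\alpha)=1,\qquad Z(\alpha+L)=\frac{\sin L}{J(t,\alpha)}.
\]
For any $k>0$, the function $k^2Z^2+Z'^2$ has logarithmic derivative at most $k+|W|/k$. Choosing $k=\sqrt{1+t}$ yields $Z(\alpha+L)\leq Ce^{C\sqrt t}$. Since $\sin L>0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assertion (2) follows from Lemma~\ref{hill} and \eqref{tr}. Inserting it into \eqref{key} with $p=\infty$ gives (3).

To prove (1), let $p'$ be the conjugate exponent and set $N(t)=\|q(t)\|_{L^p}^{p'}$. Conservation of $\|q\|_{L^1}$ gives $N\geq c$. At some point $\theta_*$ we have $|g-g_\infty|\geq\frac12\osc g_0$. Moreover,
\[
 |g(\theta)-g(\theta_*)|\leq\bigl(N|\theta-\theta_*|\bigr)^{1/p'}.
\]
So $|g-g_\infty|\geq\frac14\osc g_0$ on an arc of length $c/N$, and $\|g-g_\infty\|_{L^2}^2\geq c/N$. By \eqref{key}, there is a constant $C_0$ such that
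\begin{equation}\label{I}
 I(t):=\int_0^t\frac{\dd s}{N(s)}\leq C_0\log\bigl(2+N(t)\bigr).
\end{equation}

Suppose that $N(t_n)$ stays bounded along some $t_n\to\infty$. Then $I(\infty)<\infty$ by \eqref{I}. However, \eqref{jac} and \eqref{tr} give $N(s)\leq e^{\Lambda|s-t_n|}N(t_n)$. Each interval $[t_n,t_n+1]$ then contributes a fixed positive amount to $I$, which is a contradiction. Hence $N(t)\to\infty$.

Finally, suppose that $N(t)\leq t/(2C_0)$ for all large $t$. Then $I(t)\geq2C_0\log t-C$, which contradicts \eqref{I}. Thus $\limsup N(t)/t>0$, and (1) is proved.
\end{proof}

\section{Atomicity of the limit profiles}\label{S5}

We finish with the proof of Theorem~\ref{T4}. It adapts the collapse argument of \cite[Section~3]{CFQ}. For $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+\pi$, let
\[
 \mathcal R=\frac{\sin(\theta_2-\theta_1)\sin(\theta_4-\theta_3)}{\sin(\theta_3-\theta_1)\sin(\theta_4-\theta_2)}\in(0,1).
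\]

\begin{lem}[{\cite[Section~3.1]{CFQ}}]\label{cr}
If the four points move with a $C^3$ velocity $V$, then
\[
 \frac{\dd}{\dd t}\log\mathcal R=\int_{\theta_1}^{\theta_4}P(\theta)\,(V'''+4V')(\theta)\dd\theta.
\]
The kernel $P$ is a continuous function of the differences $\theta_i-\theta$, and it is positive for $\theta_1<\theta<\theta_4$.
\end{lem}

\begin{proof}
At the given time, let $\bar\theta=\frac12(\theta_1+\theta_4)$ and $z=\tan(\theta-\bar\theta)$. In this coordinate the velocity is $\widetilde V=V/\cos^2(\theta-\bar\theta)$, and
\[
 \widetilde V_{zzz}=\cos^4(\theta-\bar\theta)\,(V'''+4V'),\qquad
 \mathcal R=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_1)(z_4-z_2)}.
\]
The derivative of $\log\mathcal R$ is a linear combination of the values $\widetilde V(z_i)$. It vanishes for quadratic $\widetilde V$ and equals $(z_4-z_1)(z_3-z_2)$ for $\widetilde V=z^3$. It is therefore this multiple of the divided difference $\widetilde V[z_1,z_2,z_3,z_4]$. The divided difference is the integral of $\widetilde V_{zzz}$ against a quadratic B-spline, which is positive on $(z_1,z_4)$.
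\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The solution is bounded in $BV(\T)$, so $g(t_n)\to g_*$ strongly in $L^2$ and $g_*\in BV(\T)$. The solution starting from $g_*$ is transported by homeomorphisms. It keeps its total variation, and its orbit is precompact in $L^2$.

Choose integers $k_n$ with $\chi(t_n,0)-k_nL\in[0,L)$. By Helly's theorem, a subsequence of $\chi(t_n,\cdot)-k_nL$ converges at every point to a nondecreasing function $X$. For $\varphi\in C^1(\T)$, \eqref{tr} and dominated convergence give
\begin{equation}\label{push}
 \int\varphi\dd(Dg_*)=\int_0^L\varphi(X(\alpha))\,g_0'(\alpha)\dd\alpha.
\end{equation}

Let $I$ be a component of $\{g_0'\neq0\}$, lifted to an interval of length at most $L$. For $\alpha_1<\alpha_2<\alpha_3<\alpha_4$ in $I$, let $\mathcal R(t)$ be the cross-ratio of the points $\theta_i=\chi(t,\alpha_i)$. Their span is at most $L<\pi$, and $q$ has one sign between them. By \eqref{tr} and Lemma~\ref{cr}, $\mathcal R$ increases if $g_0'<0$ on $I$, and decreases if $g_0'>0$ on $I$.

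We first show that $X$ takes at most three values on $I$. Otherwise, choose the $\alpha_i$ with distinct values $X(\alpha_i)$. Then $\mathcal R(t_n)$ has a limit in $(0,1)$. By monotonicity, $\log\mathcal R(t)$ converges as $t\to\infty$. On the other hand, \eqref{jac} keeps the four points uniformly separated for $t\in[t_n,t_n+1]$ and large $n$. So $P$ is bounded below on $[\theta_2,\theta_3]$, and at these times
\[
 \Bigl|\frac{\dd}{\dd t}\log\mathcal R\Bigr|\geq c\int_{\theta_2}^{\theta_3}|q|\dd\theta=c\,|g_0(\alpha_3)-g_0(\alpha_2)|>0.
\]
This contradicts the convergence of $\log\mathcal R$.

By \eqref{push}, each component thus contributes at most three atoms to $Dg_*$. The masses of the components sum to $\|g_0'\|_{L^1}$. Hence $Dg_*$ is purely atomic.

To count the atoms, note that only level intervals of $X$ of positive length contribute to \eqref{push}. Suppose that $g_0'<0$ on $I$ and that $I$ contains two such intervals. Take $\alpha_1,\alpha_2$ in the first and $\alpha_3,\alpha_4$ in the second. Then $\mathcal R(t_n)\to0$, although $\mathcal R$ increases. Suppose instead that $g_0'>0$ on $I$ and that $I$ contains three such intervals. Take $\alpha_1$ in the first, $\alpha_2,\alpha_3$ in the second, and $\alpha_4$ in the third. Then $\mathcal R(t_n)\to1$, although $\mathcal R$ decreases. Each decreasing arc therefore gives one atom, and each increasing arc gives at most two.
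\end{proof}

\end{document}
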